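\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\def\xx{\text{\boldmath $x$}}
\def\yy{\text{\boldmath $y$}}
\def\bt{\text{\boldmath $t$}}
\def\ca{\operatorname{\mathsf{ca}}}
\def\hca{\operatorname{\mathsf{hca}}}
\def\sann{\operatorname{\mathsf{sann}}}
\def\ann{\operatorname{\mathsf{ann}}}
\def\jac{\operatorname{\mathsf{jac}}}
\def\nash{\operatorname{\mathsf{nash}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\RHom{\operatorname{\mathsf{RHom}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Tr{\operatorname{\mathsf{Tr}}}
\def\H{\operatorname{\mathsf{H}}}
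\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\syz{\operatorname{\mathsf{syz}}}
\def\spec{\operatorname{\mathsf{Spec}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Annihilation of cohomology and the Jacobian ideal]{Annihilation of cohomology, arcs and a converse to the Jacobian annihilation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced equidimensional Gorenstein algebra of dimension $d\ge1$ over an algebraically closed field, either affine or complete local.
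Its Nash ideal, which is the Jacobian ideal when $R$ is locally a complete intersection, lies in the cohomology annihilator $\ca(R)$.
We prove a converse in every characteristic: $\ca(R)^2$ is integral over the Nash ideal, and $\ca(R)^{2d+1}$ is contained in it.
Moreover, $\ca(R[t])$ has the same integral closure as the ideal generated by the Nash ideal.
For an arbitrary affine algebra $R$ in characteristic zero we determine $\ca(R[t_1,\dots,t_m])$ exactly, for large $m$, in terms of Hochschild cohomology.
As an application we compute, up to a factor depending only on $d$, the number of extensions needed to build the high syzygies over a Gorenstein isolated singularity from the syzygies of the residue field.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring.
The {\em cohomology annihilator} $\ca(R)$ of Iyengar and Takahashi \cite{IT1} consists of the elements that kill $\Ext_R^n(M,N)$ for some $n$ and all finitely generated modules $M,N$.
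Its size controls the generation of modules.
Bahlekeh, Hakimian, Salarian and Takahashi \cite{BHST} proved that over a local ring $(R,\m)$ it is $\m$-primary exactly when all high syzygies are built from the syzygies of the residue field by a bounded number of extensions.
They also studied its behaviour under completion.

The main source of elements of $\ca(R)$ is differentiation.
Work of Dieterich \cite{Di}, Yoshino \cite{Yo}, Popescu and Roczen \cite{PR}, Wang \cite{Wa}, and Iyengar and Takahashi \cite{IT2} shows that the Jacobian ideal $\jac(R)$ of an equidimensional Cohen--Macaulay affine or complete local algebra annihilates cohomology.
Much less is known in the opposite direction.
For quasi-excellent rings of finite dimension, $\ca(R)$ defines the singular locus \cite{IT1,DLT}; see also \cite{Ki}.
Over a perfect field this puts some power of $\ca(R)$ inside $\jac(R)$, but it gives no control of the exponent.
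Esentepe identified $\ca(R)$ with the conductor for Gorenstein and almost Gorenstein curve singularities \cite{Es1,Es2}.
Conductors also give upper bounds in higher dimension \cite{X}, but these say nothing about normal rings.

The purpose of this paper is to show that differentiation accounts for the whole cohomology annihilator, up to a loss that does not depend on the singularity.
Let $R$ be reduced, equidimensional and Gorenstein of dimension $d\ge1$, and affine or complete local over an algebraically closed field.
The image of $\bigwedge^d\Omega_R$ in the canonical module $\omega_R$ has the form $\nash(R)\,\omega_R$ for an ideal $\nash(R)$, called the {\em Nash ideal}.
It contains $\jac(R)$, and equals it when $R$ is locally a complete intersection.
Writing a bar for integral closure, we prove in Theorem \ref{gor} that
$$
\nash(R)\subseteq\ca(R),\qquad\ca(R)^2\subseteq\overline{\nash(R)},\qquad\ca(R)^{2d+1}\subseteq\nash(R).
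$$
The first inclusion is classical; the other two are the converse.
The singular locus is arbitrary, and the exponents are independent of the characteristic, the multiplicity and the embedding dimension.
The exponent $2$ is optimal; see Example \ref{sharp}.
After adjoining one variable, even the square disappears:
$$
\nash(R)R[t]\subseteq\ca(R[t])\subseteq\overline{\nash(R)}R[t].
$$
The upper bounds come from Theorem \ref{main}, which needs neither the Gorenstein nor the Cohen--Macaulay hypothesis.
As an application, Corollary \ref{gen} shows that the optimal number of extensions in the theorem of \cite{BHST} is the Loewy length of $R/\nash(R)$, up to a factor depending only on $d$.

In characteristic zero, adjoining more variables leads to an exact formula.
Theorem \ref{stable} says that for {\em every} affine algebra $R$ and all large $m$, the ideal $\ca(R[t_1,\dots,t_m])$ is generated by the annihilator of high Hochschild cohomology over $\Q$ of a model of $R$.
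If $R$ is as in the previous paragraph, and is affine and defined over $\overline\Q$, this becomes
$$
\ca(R[t_1,\dots,t_m])=\nash(R)R[t_1,\dots,t_m];
$$
see Corollary \ref{exact}.
In particular, the Jacobian ideal of a reduced hypersurface over $\overline\Q$ is the largest ideal that annihilates cohomology over all polynomial extensions.

The proof of Theorem \ref{main} tests annihilators on the graph of an arc.
Its key step, Lemma \ref{koszul}, is a variant of the reduction of congruence modules to codimension zero due to Iyengar, Khare and Manning \cite{IKM}, who also relate these modules to Tate cohomology.
To remove the integral closure we adapt an argument of Lipman and Teissier \cite{LT}.
The proof of Theorem \ref{stable} shows that the diagonal bimodule is detected by one diagram of modules indexed by a finite poset, and such a diagram can be encoded in a graded module over a polynomial ring.
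It uses the generation of the diagonal by external products, due to Lunts \cite{Lu}, and the rational agreement of Mac Lane and Hochschild homology; compare \cite{JP}.

We do not obtain an exact formula for $\ca(R)$ itself, and we do not treat mixed characteristic.

\section{Basic definitions}

In this section we fix notation and collect the standard facts that we need.

\begin{conv}
Rings are commutative and noetherian.
For a ring $A$, the category of finitely generated $A$-modules is $\mod A$, its bounded derived category is $\db(A)$, and its singularity category is $\ds(A)$.
An $n$-th syzygy of $M$ is written $\syz^nM$.
Throughout, $k$ is an algebraically closed field and $V=k[[t]]$.
\end{conv}

\begin{dfn}
Let $A$ be a ring.\\
(1) Let $\ca^n(A)$ be the annihilator of $\Ext_A^{\ge n}(\mod A,\mod A)$, and put $\ca(A)=\bigcup_n\ca^n(A)$.
Thus $\ca(A)=\ca^n(A)$ for $n\gg0$.
This ideal kills $\Ext^n_A(M,N)$ for $M\in\mod A$ and arbitrary $N$, since $\Ext^n_A(M,-)$ commutes with direct limits.\\
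(2) For $X\in\db(A)$, the {\em stable annihilator} $\sann_AX$ is the ideal of those $r\in A$ for which $r\cdot\mathrm{id}_X$ factors through a perfect complex.\\
(3) Let $A$ be essentially of finite type over a field $K$, and put $A^e=A\otimes_KA$.
The {\em Hochschild annihilator} $\hca(A/K)$ consists of the $r\in A$ with $r\otimes1\in\sann_{A^e}A$.
Equivalently, $r\Ext_{A^e}^n(A,-)=0$ for $n\gg0$.\\
(4) For $G\in\mod A$, let $|G|_s$ consist of the direct summands of modules that have a filtration of length $s$ whose subquotients are summands of finite sums of copies of $G$.
\end{dfn}

\begin{rem}\label{basic}
(1) Truncating a free resolution $F$ of $X\in\db(A)$ gives, for $n\gg0$, a triangle $F_{<n}\to X\to N[n]\to$ with $N$ a module.
If $r$ kills the second map, then $r\cdot\mathrm{id}_X$ factors through $F_{<n}$.
It follows that $\ca(A)\subseteq\sann_AX$.
For a module $X$ it also follows that $\sann_AX=\ann\Ext_A^n(X,\syz^nX)$ for $n\gg0$, so this ideal commutes with flat base change.\\
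(2) Put $H=\RHom_A(X,A)$.
The natural map
$$
\nu_Y\colon\H^0(H\lot_AY)\to\Hom_{\db(A)}(X,Y)
$$
is bijective when $Y$ is perfect.
Hence $r\cdot\mathrm{id}_X$ lies in the image of $\nu_X$ whenever $r\in\sann_AX$.\\
(3) Let $A$ contain an infinite field $K$, and let $\bt=t_1,\dots,t_m$ be variables.
The ideal $\ca(A[\bt])$ is invariant under the automorphisms $t_i\mapsto a_it_i+b_i$ with $a_i\in K^\times$ and $b_i\in K$.
Scaling shows that it is generated by terms $r\bt^\alpha$, and translation then shows that it contains each such $r$.
So $\ca(A[\bt])$ is generated by $\ca(A[\bt])\cap A$.
\end{rem}

\begin{dfn}
(1) A {\em geometric} $k$-algebra is a reduced equidimensional $k$-algebra $R$ of dimension $d\ge1$ that is either finitely generated or a quotient of a formal power series ring over $k$.
Let $Q(R)$ be its total ring of fractions and $\Omega_R$ its module of differentials over $k$, continuous in the complete case.\\
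(2) A {\em projection} is a sequence $\xx=x_1,\dots,x_d$ in $R$ such that $R$ is finite and generically \'etale over $P=k[\xx]$, or over $P=k[[\xx]]$ in the complete case.
We put $d\xx=dx_1\wedge\dots\wedge dx_d$ and
$$
\fC_\xx=\{z\in Q(R)\mid\Tr(zR)\subseteq P\}\cong\Hom_P(R,P).
$$
(3) Let $\W_R$ be the image of $\bigwedge^d\Omega_R$ in the free $Q(R)$-module $\bigwedge^d\Omega_R\otimes_RQ(R)$ of rank one.
The submodule $\omega_R=\fC_\xx\,d\xx$ of this module is independent of the projection \cite{KW}; it is the canonical module.\\
(4) If $R$ is Gorenstein, then $\omega_R$ is invertible, and the {\em Nash ideal} is $\nash(R)=\W_R\,\omega_R^{-1}$.\\
(5) An {\em arc} is a $k$-algebra homomorphism $\gamma\colon R\to V$.
\end{dfn}

\begin{rem}\label{diff}
Let $R$ be a geometric $k$-algebra.\\
(1) Any $d$ general linear combinations of generators of $R$ (of its maximal ideal, in the complete case) form a projection.
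Hence $\bigwedge^d\Omega_R$ is generated by the forms $d\xx$ of finitely many projections, and $\W_R\subseteq\omega_R$.\\
(2) Let $R$ be Gorenstein, so that it is projective over each $P$.
The {\em Noether different} of $R$ over $P$ is the image of $\Hom_{R\otimes_PR}(R,R\otimes_PR)$ under multiplication.
It equals $\fC_\xx^{-1}$.
Indeed, put $R^*=\Hom_P(R,P)=\fC_\xx\Tr$.
Under $R\otimes_PR\cong\Hom_P(R^*,R)$, the elements killed by the diagonal ideal correspond to the $R$-linear maps, and on these multiplication is evaluation at $\Tr$.
By (1), $\nash(R)=\sum_\xx\fC_\xx^{-1}$ is therefore the sum of the Noether differents.\\
(3) In particular $\jac(R)\subseteq\nash(R)$; see \cite[Section 3]{IT2}.
Equality holds if $R$ is locally a complete intersection; see \cite[Proposition 1]{Pi} and \cite[\S10]{Ku}.\\
(4) We need the following form of the curve criterion.
Let $I$ be an ideal containing a nonzerodivisor, let $h$ be a nonzerodivisor, and let $a\in R$.
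{\em If $\gamma(a)\in\gamma(I)V$ for every arc with $\gamma(h)\ne0$, then $a\in\overline I$.}
Indeed, suppose $a\notin\overline I$, and let $Y$ be the blow-up of $I+(a)$.
At some closed point $y$, the element $a$ is a nonzerodivisor and $I\cO_{Y,y}\subseteq a\m_y$.
Choose a one-dimensional quotient domain of $\cO_{Y,y}$ in which $ha\ne0$.
Normalizing a branch of its completion gives an arc that violates the hypothesis.
\end{rem}

\section{Annihilation of cohomology and integral dependence}

This section contains the results that hold in every characteristic.
We begin with the general upper bound for cohomology annihilators.
Integral dependence on $\W_R$ is understood by identifying $\omega_R$ with an ideal of $R$; the notion does not depend on the identification.

\begin{theorem}\label{main}
Let $R$ be a geometric $k$-algebra.
Let $r$ be an element of $\ca(R)^2$ or of $\ca(R[t])\cap R$.
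Then every element of $r\,\omega_R$ is integral over $\W_R$.
\end{theorem}

The next lemma replaces a factorization through an unknown perfect complex by a factorization through a Koszul complex.

\begin{lem}\label{koszul}
Let $\p$ be a prime ideal of a ring $A$, and put $B=A/\p$.
Let $\yy=y_1,\dots,y_d$ be elements of $\p$ forming a regular system of parameters of the regular local ring $A_\p$.
Assume that there are $A$-linear maps $\theta_1,\dots,\theta_d\colon\p\to B$ with $\theta_i(y_j)=\delta_{ij}$.
Then for each $r\in\sann_AB$ there is $\zeta\in A$ such that
$$
\p\zeta\subseteq\yy A\quad\text{and}\quad\zeta\equiv r\pmod\p.
$$
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex of $A$ on $\yy$, and let $\pi\colon K\to B$ be the augmentation.
Then $\pi_\p$ is a quasi-isomorphism, and $B\otimes_AK=\bigoplus_IB[|I|]$, where $I$ runs over the subsets of $\{1,\dots,d\}$.

Regard $\theta_i$ as an element of $\Ext_A^1(B,B)=\Hom_A(\p,B)$, and let $\theta_I\in\Ext_A^{|I|}(B,B)$ be the Yoneda product of the $\theta_i$ with $i\in I$.
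By adjunction, $\theta_I$ is a morphism $B\lot_AB\to B[|I|]$ in the derived category of $B$.
Together these give a morphism
$$
\rho\colon B\lot_AB\to B\otimes_AK
$$
in that category.
Over the regular local ring $A_\p$, the $\theta_i$ are represented by the contractions of $K_\p$.
So the $\theta_I$ are, up to sign, dual to the standard basis of $K_\p$.
After adjusting signs, $\rho_\p$ is inverse to $(B\otimes\pi)_\p$.

The complex $H=\RHom_A(B,A)$ is a complex of $B$-modules, so $H\lot_AY=H\lot_B(B\lot_AY)$ for every $Y$.
Thus $\rho$ induces a map $\H^0(H\lot_AB)\to\H^0(H\otimes_AK)$, which at $\p$ is inverse to the map induced by $\pi$.
By Remark \ref{basic}(2) we have $r\cdot\mathrm{id}_B=\nu_B(z)$ for some $z$.
Let $z'\in\H^0(H\otimes_AK)$ be the image of $z$, and put $g=\nu_K(z')\colon B\to K$.
Then $\pi g$ and $r\cdot\mathrm{id}_B$ agree after localizing at $\p$.
Both are endomorphisms of the domain $B$, so they are equal.
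Now $\H^0(g)$ is an $A$-linear map $A/\p\to A/\yy A$, and any lift $\zeta$ of the image of $1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\omega_R$ with an ideal of $R$.
Choose projections $\xx^{(1)},\dots,\xx^{(s)}$ whose forms generate $\bigwedge^d\Omega_R$, and let $w_j\in R$ be the nonzerodivisor corresponding to $d\xx^{(j)}$.
Then $\W_R=(w_1,\dots,w_s)$.
Let $P_j$ be the base ring of $\xx^{(j)}$, and choose $0\ne h_j\in P_j$ such that $R[1/h_j]$ is \'etale over $P_j[1/h_j]$.
Put $h=\prod_jh_jw_j$.

Let $\gamma$ be an arc with $\gamma(h)\ne0$, and extend it to $R[1/h]\to L=k((t))$.
By Remark \ref{diff}(4), it suffices to prove that $\gamma(r\omega_R)\subseteq\gamma(\W_R)V$.
Choose $j$ such that $\gamma(w_j)$ has least order, and write $\xx=\xx^{(j)}$ and $P=P_j$.
We have $\omega_R=\fC_\xx w_j$ and $\fC_\xx\subseteq R[1/h_j]$.
So it is enough to show that
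\begin{equation}\label{goal}
\gamma(r)\gamma(z)\in V\quad\text{for all }z\in\fC_\xx.
\end{equation}
Put $A=R[[t]]$, and let $\p$ be the kernel of the surjection
$$
A\to V,\qquad\textstyle\sum a_nt^n\mapsto\sum\gamma(a_n)t^n.
$$

First we show that $r\in\sann_AV$.
There is an integer $n\ge2$ such that $r\Ext_{R[t]}^n(X,N)=0$ for all $R[t]$-modules $X,N$ with $\dim_kX<\infty$.
This is clear if $r\in\ca(R[t])$.
If $r\in\ca(R)^2$, it follows from the exact sequence
$$
\Ext_R^{n-1}(X,N)\to\Ext_{R[t]}^n(X,N)\to\Ext_R^n(X,N),
$$
which is induced by $0\to R[t]\otimes_RX\to R[t]\otimes_RX\to X\to0$.
Let $N\in\mod A$ and $i\ge1$.
The ring $A$ is flat over $R[t]$, and $(V/t^iV)\otimes_{R[t]}A=V/t^iV$.
Hence $r$ kills $\Ext_A^n(V/t^iV,N)=\Ext_{R[t]}^n(V/t^iV,N)$.
This module contains $\Ext_A^{n-1}(V,N)\otimes_AA/t^iA$.
Since $t$ lies in the Jacobson radical of $A$, Krull's intersection theorem gives $r\Ext_A^{n-1}(V,N)=0$.
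Thus $r\in\sann_AV$.

Next we check the hypotheses of Lemma \ref{koszul} for the elements $y_i=x_i-\gamma(x_i)\in P[[t]]$.
We have $P[[t]]/(\yy)=V$ and $A=R\otimes_PP[[t]]$.
As $h_j\notin\p$, the ring $A$ is \'etale over $P[[t]]$ at $\p$.
Hence $A_\p$ is regular with regular system of parameters $\yy$.
Let $E$ be $\Omega_R\otimes_RV$ modulo its torsion, a free $V$-module of rank $d$.
By the choice of $j$, the form $d\xx$ generates $\bigwedge^dE$, so $dx_1,\dots,dx_d$ is a basis of $E$.
The dual basis gives $k$-derivations $\xi_i\colon R\to V$ along $\gamma$ with $\xi_i(x_l)=\delta_{il}$.
Extend them to derivations $A\to V$ by $\sum a_nt^n\mapsto\sum\xi_i(a_n)t^n$.
Their restrictions $\theta_i$ to $\p$ are $A$-linear, and $\theta_i(y_l)=\delta_{il}$.

The lemma now provides an element $\zeta$ of $A/\yy A=R\otimes_PV$ that is killed by $\p$ and maps to $\gamma(r)$ in $V$.
The $L$-algebra $R\otimes_PL$ is finite \'etale, and $\gamma$ singles out a factor $L$ of it; let $e$ be the corresponding idempotent.
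The image of $\zeta$ in $R\otimes_PL$ must be $\gamma(r)e$.
For $z\in\fC_\xx$, the $P$-linear map $\Tr(z\,\cdot\,)\colon R\to P$ induces a map $\lambda\colon R\otimes_PV\to V$.
Over $L$, this is the map $\Tr(z\,\cdot\,)$ of the \'etale algebra $R\otimes_PL$.
Therefore
$$
\gamma(r)\gamma(z)=\Tr(z\,\gamma(r)e)=\lambda(\zeta)\in V,
$$
which is \eqref{goal}.
\end{proof}

To pass from integral dependence to containment we use a Brian\c con--Skoda property of the cohomology annihilator.
The argument with local cohomology is that of \cite{LT}.
For related bounds by conductors, see \cite{Es1,X}.

\begin{lem}\label{bs}
Let $(R,\m)$ be a reduced Cohen--Macaulay local ring of dimension $d\ge1$ with infinite residue field.
Then $\ca(R)\,\overline{I^d}\subseteq I$ for every ideal $I$.
\end{lem}

\begin{proof}
By Krull's intersection theorem we may replace $I$ by $I+\m^n$.
Passing to a minimal reduction, we may then assume that $I$ is generated by a system of parameters $x_1,\dots,x_d$.
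Let $a\in\overline{I^d}$ and $r\in\ca(R)$.

Let $Y$ be the blow-up of $I^d+(a)$, and put $C=\mathbf{R}\Gamma(Y,\cO_Y)\in\db(R)$.
The map $Y\to\spec R$ is an isomorphism over the punctured spectrum $U$.
The ideal $I\cO_Y$ is invertible, and $a$ is a section of its $d$-th power.
Cover $Y$ by the $d$ open sets on which $x_i$ generates $I\cO_Y$.
Then $a/(x_1\cdots x_d)$ is a \v Cech cocycle for this cover.
Its class in $\H^{d-1}(U,\cO_U)$ therefore comes from $\H^{d-1}(Y,\cO_Y)$.
So the class $\eta=[a/(x_1\cdots x_d)]\in\H_\m^d(R)$ maps to zero in $\H_\m^d(C)$.

By Remark \ref{basic}(1), there are maps $u\colon C\to F$ and $v\colon F\to C$ with $F$ perfect and $vu=r\cdot\mathrm{id}_C$.
Consider the composite
$$
R\to C\to\RHom_R(C,C)\xrightarrow{\varphi\mapsto u\varphi v}\RHom_R(F,F)\xrightarrow{\mathrm{trace}}R,
$$
in which the second map comes from the multiplication of $C$.
It sends $1$ to the trace of $uv$.
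At each minimal prime, $C$ is quasi-isomorphic to the residue field, so this trace equals the trace of $vu$, namely $r$.
Since $R$ is reduced, the composite is multiplication by $r$.
Hence $r\eta=0$.
As $R$ is Cohen--Macaulay, this means that $ra\in I$.
\end{proof}

For Gorenstein rings the upper bound matches the classical lower bound.

\begin{theorem}\label{gor}
Let $R$ be a Gorenstein geometric $k$-algebra of dimension $d$.
\begin{enumerate}[\rm(1)]
\item
One has $\nash(R)\subseteq\ca(R[t_1,\dots,t_m])$ for every $m\ge0$.
\item
One has $\ca(R)^2\subseteq\overline{\nash(R)}$ and $\ca(R)^{2d+1}\subseteq\nash(R)$.
\item
One has $\nash(R)R[t]\subseteq\ca(R[t])\subseteq\overline{\nash(R)}R[t]$.
\end{enumerate}
If $R$ is locally a complete intersection, these statements hold with $\jac(R)$ in place of $\nash(R)$.
\end{theorem}

\begin{proof}
(1) This is the usual argument; compare \cite{Wa,IT2}.
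By Remark \ref{diff}(2), it suffices to treat an element $r$ of the Noether different of a projection.
For an $R[\bt]$-module $M$, multiplication by $r$ factors through $R\otimes_PM=R[\bt]\otimes_{P[\bt]}M$.
This module has projective dimension at most $d+m$ over $R[\bt]$, because $R$ is flat over $P$.

(2) We have $\W_R=\nash(R)\,\omega_R$ with $\omega_R$ invertible, so the first inclusion is Theorem \ref{main}.
It gives $\ca(R)^{2d}\subseteq\overline{\nash(R)^d}$.
For each maximal ideal $\m$ we have $\ca(R)_\m\subseteq\ca(R_\m)$, and Lemma \ref{bs} applied to $R_\m$ yields the second inclusion.

(3) Combine (1), Theorem \ref{main} and Remark \ref{basic}(3).

The last assertion follows from Remark \ref{diff}(3).
\end{proof}

\begin{ex}\label{sharp}
Let $k$ have characteristic two and $n\ge1$, and put
$$
R=k[[x,y]]/(y^2+x^{2n+1})=k[[s^2,s^{2n+1}]].
$$
By \cite[Theorem 4.4]{Es1}, $\ca(R)$ is the conductor $s^{2n}k[[s]]$.
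On the other hand, $\jac(R)=(x^{2n})$ has integral closure $s^{4n}k[[s]]$.
Thus $\ca(R)^2=\overline{\jac(R)}$.
So the exponent $2$ in Theorem \ref{gor}(2) cannot be replaced by any smaller real number, even when the inclusion is read as an inequality between orders along arcs.
By Theorem \ref{gor}(3), the element $x^n$ of $\ca(R)$ does not lie in $\ca(R[t])$.
\end{ex}

Theorem 3.2 of \cite{BHST} builds the high syzygies over an isolated singularity from the syzygies of the residue field in boundedly many steps.
We can now say how many steps are needed.

\begin{cor}\label{gen}
Let $(R,\m)$ be a complete local Gorenstein geometric $k$-algebra of dimension $d$ that is an isolated singularity and is not regular.
Put $G=R\oplus\bigoplus_{i=0}^d\syz^ik$.
Let $\rho$ be the least integer such that, for some $n$, all $n$-th syzygies in $\mod R$ belong to $|G|_\rho$.
Let $\ell$ be the Loewy length of $R/\nash(R)$.
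Then
$$
\frac{\ell}{2d+1}\le\rho\le(d+1)^2\ell.
$$
\end{cor}

\begin{proof}
The ideal $\nash(R)$ lies between $\jac(R)$ and $\ca(R)$, so it is $\m$-primary.
Let $I$ be a minimal reduction of it.
Lemma \ref{bs} gives
$$
\m^{(d+1)\ell}\subseteq\nash(R)^{d+1}\subseteq\ca(R)\,\overline{I^d}\subseteq I.
$$
If $M$ is a sufficiently high syzygy, then $I\Ext_R^1(M,\syz M)=0$.
Since $I$ is generated by $d$ elements, \cite[Theorem 3.1(1)]{BHST} provides a finitely generated $R/I$-module $N$ with $M\in|\bigoplus_{i=0}^d\syz^iN|_{d+1}$.
Filtering $N$ by the powers of $\m$ shows that $\syz^iN\in|G|_{(d+1)\ell}$ for $0\le i\le d$.
This proves the upper bound.

Conversely, $\m$ kills $\Ext_R^{>0}(G,-)$, so $\m^\rho\subseteq\ca(R)$.
By Theorem \ref{gor}(2), we get $\m^{(2d+1)\rho}\subseteq\nash(R)$.
\end{proof}

\begin{rem}
Let $R$ be an affine Gorenstein geometric $k$-algebra.
The Nash blow-up of $\spec R$ is the blow-up of $\nash(R)$ \cite[Theorem 2]{Pi}.
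By Theorem \ref{gor}(3), its normalization is the normalized blow-up of $\ca(R[t])\cap R$.

Suppose also that $R$ is a normal domain, and let $E$ be a prime divisor over $\spec R$.
The order of $\nash(R)$ along $E$ is the difference $\widehat k_E-k_E$ between the Mather discrepancy and the usual discrepancy.
Theorem \ref{gor} therefore gives
$$
\tfrac12(\widehat k_E-k_E)\le\operatorname{ord}_E\ca(R)\le\widehat k_E-k_E.
$$
\end{rem}

\section{Polynomial extensions and Hochschild cohomology}

In this section we work in characteristic zero and determine the cohomology annihilator after adjoining sufficiently many variables.
The main result imposes no condition on the singularities; the ring need not even be reduced.
Note that every affine algebra over a field of characteristic zero has a model $R_0$ as in the statement.

\begin{theorem}\label{stable}
Let $K$ be a field of characteristic zero, and let $K_0$ be a finitely generated subfield.
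Let $R_0$ be a finitely generated $K_0$-algebra, and put $R=R_0\otimes_{K_0}K$.
Then for all sufficiently large $m$ one has
$$
\ca(R[t_1,\dots,t_m])=\hca(R_0/\Q)\,R[t_1,\dots,t_m].
$$
\end{theorem}

Until the proof of the theorem, $S$ denotes an algebra essentially of finite type over $\Q$, and $S^e=S\otimes_\Q S$.
For complexes $X,Y$ of $S$-modules, $X\boxtimes Y$ is the complex $X\otimes_\Q Y$ of $S^e$-modules.
A single complex of $S$-modules is regarded as a complex of $S^e$-modules through multiplication.

The first lemma is due to Lunts \cite{Lu} for algebras of finite type.
We include a short proof.

\begin{lem}\label{box}
One has $\db(S^e)=\thick\{M\boxtimes N\mid M,N\in\mod S\}$.
\end{lem}

\begin{proof}
It suffices to treat a finitely generated module $U$ over $B=S/\p\otimes_\Q S/\q$, where $\p,\q$ are prime.
We use induction on $\dim S/\p+\dim S/\q$.
Choose nonzero $f\in S/\p$ and $g\in S/\q$ whose inversion makes these domains regular, and put $h=f\otimes g$.
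Then $B[1/h]$ is regular, so $h^j\in\sann_BU$ for some $j$.
In $\ds(B)$, the module $U$ is therefore a summand of the cone $U'$ of $h^j\colon U\to U$.
Hence $U\in\thick\{B,U'\}$.
The cohomology of $U'$ is filtered by cyclic modules whose annihilators are prime and contain $f\otimes1$ or $1\otimes g$.
The induction hypothesis applies to these.
\end{proof}

Let $\C$ be a small skeleton of $\mod S$, viewed as an ordinary category.
For functors $E\colon\C^{\mathrm{op}}\to\mathrm{Vect}_\Q$ and $G\colon\C\to\mathrm{Vect}_\Q$, not necessarily additive, let $E\lot_\C G$ be the derived tensor product over the linearized category $\Q[\C]$.

For a poset $\Pi$, the analogous product $E\lot_\Pi G$ is computed by the bar complex, whose term of homological degree $n$ is
$$
\bigoplus_{p_0<\dots<p_n}G(p_0)\otimes_\Q E(p_n).
$$
For complexes of functors we totalize with direct sums.
Thus these products commute with direct limits.

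We replace $\C$ by a poset, using a subdivision of the kind familiar from homotopy theory; compare \cite{BK}.
Let $\Pi_\infty$ be the set of pairs $(I,c)$, where $I$ is a nonempty finite subset of the ordered set $\N$ and $c\colon I\to\C$ is a functor.
Put $(I,c)\le(I',c')$ if $I\subseteq I'$ and $c=c'|_I$.
There is a functor $\phi\colon\Pi_\infty\to\C$ given by $\phi(I,c)=c(\max I)$.

\begin{lem}\label{yoneda}
Let $Y\in\C$, and let $E$ be a bounded below cochain complex of additive functors $\C^{\mathrm{op}}\to\mathrm{Vect}_\Q$.
Then evaluation is a quasi-isomorphism
$$
E\phi\lot_{\Pi_\infty}\Hom_S(Y,\phi(-))\longrightarrow E(Y).
$$
\end{lem}

\begin{proof}
The complex $E$ is the union of its soft truncations, so we may assume that it is a single additive functor.

First we show that $E'\phi\lot_{\Pi_\infty}G\phi\to E'\lot_\C G$ is a quasi-isomorphism for arbitrary functors $E'$ and $G$.
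By taking resolutions, we may assume that $E'=\Q[\Hom(-,b)]$ and $G=\Q[\Hom(a,-)]$.
The target is then $\Q[\Hom(a,b)]$.
The source is the chain complex of the poset of triples
$$
(p,\ u\colon a\to\phi p,\ v\colon\phi p\to b),
$$
ordered by the relations $p\le p'$ that are compatible with the maps.
This poset is the disjoint union of nonempty pieces indexed by $f=vu$, and we must show that each piece is acyclic.

Given a finite subset of one piece, choose $n\in\N$ larger than all the indices occurring in it.
Let $p^+$ be obtained from $p$ by placing $b$ at $n$, with $v$ as the last arrow.
Then $(p,u,v)\mapsto(p^+,f,\mathrm{id})$ preserves the order, and
$$
(p,u,v)\le(p^+,f,\mathrm{id})\ge((\{n\},b),f,\mathrm{id}).
$$
So the inclusion of the finite subset is null-homotopic, as required.

It remains to compute $E\lot_\C h$ for $h=\Hom_S(Y,-)$.
Let $\mathbb{B}$ be the rational bar complex of the abelian group $h(-)$.
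Its terms $\Q[\Hom(Y^n,-)]$ are projective functors, and its homology is $\H_j(\mathbb{B})=\bigwedge_\Q^jh$.
Since $E$ is additive, $E\otimes_\C\mathbb{B}$ is the complex attached to the simplicial abelian group $n\mapsto E(Y)^n$, the nerve of $E(Y)$.
Its homology is $E(Y)$, concentrated in degree one.

Multiplication by $2$ is an endomorphism of the identity functor of $\C$.
It therefore acts on $\Tor_*^\C(E,\bigwedge^jh)$ in the same way through either argument.
Through the first it acts as $2$, and through the second as $2^j$.
Hence these groups vanish for $j\ne1$.
The spectral sequence
$$
\textstyle\Tor_i^\C(E,\bigwedge^jh)\Rightarrow\H_{i+j}(E\otimes_\C\mathbb{B})
$$
now shows that $\Tor_i^\C(E,h)=0$ for $i>0$.
Finally, the surjection $E(Y)=E\otimes_\C\Q[h]\to E\otimes_\C h$ followed by evaluation is the identity.
So evaluation is bijective in degree zero.
\end{proof}

Let $D$ be the rigid dualizing complex of $S$ over $\Q$ \cite{YZ}, represented by a bounded complex of injective modules.
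Thus $D\boxtimes D$ is a dualizing complex of $S^e$, and $\RHom_{S^e}(S,D\boxtimes D)\simeq D$.
Put
$$
(-)^\dagger=\Hom_S(-,D)\quad\text{and}\quad(-)^\vee=\RHom_{S^e}(-,D\boxtimes D).
$$
For $X,Y\in\db(S)$ we have $(X\boxtimes Y)^\vee\simeq X^\dagger\boxtimes Y^\dagger$ and $X^\vee\simeq X^\dagger$.

Given a finite poset $\Pi$ and a functor $X\colon\Pi\to\mod S$, the bar complex $X^\dagger\lot_\Pi X$ belongs to $\db(S^e)$.
It is built from the complexes $X(p_0)\boxtimes X(p_n)^\dagger$, and evaluation maps it to $D$.

\begin{prop}\label{retract}
There are a finite poset $\Pi$ and a functor $X\colon\Pi\to\mod S$ such that $X^\dagger\lot_\Pi X\to D$ is a split epimorphism in $\db(S^e)$.
\end{prop}

\begin{proof}
For a finite subset $\Pi$ of $\Pi_\infty$, put $Z_\Pi=(\phi|_\Pi)^\dagger\lot_\Pi\phi|_\Pi$.
We claim that the map
\begin{equation}\label{colim}
\varinjlim_\Pi\Hom_{\db(S^e)}(U,Z_\Pi[i])\longrightarrow\Hom_{\db(S^e)}(U,D[i])
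\end{equation}
is bijective for all $U\in\db(S^e)$ and all $i$.
The proposition follows by lifting the identity of $U=D$.

Both sides are cohomological in $U$.
By Lemma \ref{box} we may assume that $U=M\boxtimes N$ with $M,N\in\mod S$.
Let $F\to M$ and $F'\to N$ be resolutions by finitely generated free modules, and put $J=\Hom_S(F',D)$.
This complex is bounded below.
For $X,X'\in\C$ there are natural identifications
\begin{align*}
\Hom_{S^e}(F\boxtimes F',X\boxtimes X'^\dagger)&=\Hom_S(F,X)\otimes_\Q\Hom_S(X',J),\\
\Hom_{S^e}(F\boxtimes F',D)&=\Hom_S(F,J).
\end{align*}
Under them, \eqref{colim} is induced by the composition map
\begin{equation}\label{comp}
\Hom_S(\phi(-),J)\lot_{\Pi_\infty}\Hom_S(F,\phi(-))\longrightarrow\Hom_S(F,J).
\end{equation}
Let $F^{(j)}$ be the quotient $(0\to\syz^jM\to F_{j-1}\to\dots\to F_0\to0)$ of $F$.
Then $\Hom_S(F,-)$ is the union of its subcomplexes $\Hom_S(F^{(j)},-)$, and $\Hom_S(F,J)$ is the union of the $\Hom_S(F^{(j)},J)$.
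Since $F^{(j)}$ is a bounded complex in $\mod S$, Lemma \ref{yoneda} shows that \eqref{comp} is a quasi-isomorphism with $F^{(j)}$ in place of $F$.
Passing to the limit proves the claim.
\end{proof}

The diagram just constructed gives one module over a polynomial ring that detects the Hochschild annihilator.

\begin{prop}\label{detect}
For all sufficiently large $m$, there is a finitely generated module $M$ over $S[\bt]=S[t_1,\dots,t_m]$ such that $S\cap\sann_{S[\bt]}M\subseteq\hca(S/\Q)$.
\end{prop}

\begin{proof}
Take $\Pi$ and $X$ as in Proposition \ref{retract}, and let $m\ge|\Pi|$.
Sending $p$ to the characteristic vector of $\{q\mid q\le p\}$ gives an order embedding $\iota\colon\Pi\to\N^m$.
A $\mathbb{Z}^m$-graded $S[\bt]$-module $N$ defines a functor $\iota^*N\colon p\mapsto N_{\iota(p)}$ on $\Pi$, whose transition maps are multiplications by monomials.
The functor $\iota^*$ is exact and $S$-linear.
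Define a graded module $M$ by
$$
M_a=\operatorname{colim}\{X(p)\mid\iota(p)\le a\}.
$$
It is finitely generated, and $\iota^*M\cong X$.

Let $r\in S\cap\sann_{S[\bt]}M$.
Apply Remark \ref{basic}(1) to a graded free resolution of $M$.
In the derived category of graded modules, $r\cdot\mathrm{id}_M$ then factors through a bounded complex $F$ of finitely generated graded free modules.
Hence $r\cdot\mathrm{id}_X$ factors through $\iota^*F$, a bounded complex of diagrams of finitely generated free $S$-modules.
So multiplication by $r\otimes1$ on $X^\dagger\lot_\Pi X$ factors through $X^\dagger\lot_\Pi\iota^*F$.
This complex lies in $\thick\{S\boxtimes Y\mid Y\in\mod S\}$.

By Proposition \ref{retract}, $r\cdot\mathrm{id}_D$ factors through the same complex.
Applying $(-)^\vee$, we find that in $\db(S^e)$ the map $r\cdot\mathrm{id}_S$ factors through an object
$$
U\in\thick\{D\boxtimes Y\mid Y\in\mod S\}.
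$$

For $Y\in\mod S$ we have $D\boxtimes Y\simeq(S\boxtimes Y^\dagger)^\vee$, and therefore
$$
\RHom_{S^e}(S,D\boxtimes Y)\simeq\bigl(S\lot_{S^e}(S\boxtimes Y^\dagger)\bigr)^\vee\simeq(Y^\dagger)^\vee\simeq Y.
$$
Taking direct limits, we get $\Ext_{S^e}^n(S,D\boxtimes Y)=0$ for $n>0$ and every $S$-module $Y$.

Now let $B$ be an $S$-bimodule that is flat on the left.
The exact functor $-\otimes_SB$ on bimodules takes $S$ to $B$, and takes $D\boxtimes Y$ to $D\boxtimes(Y\otimes_SB)$.
It follows that there is an integer $n\ge1$, depending on $U$ but not on $B$, with $\Ext_{S^e}^n(S,U\otimes_SB)=0$.
Multiplication by $r\otimes1$ on $B$ factors through $U\otimes_SB$, so $r\Ext_{S^e}^n(S,B)=0$.
The $n$-th syzygy of $S$ over $S^e$ is projective on each side, so we may take it as $B$.
This shows that $r\in\hca(S/\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Apply Proposition \ref{detect} to $S=R_0$.
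By Remark \ref{basic}(1),
$$
\ca(R[\bt])\subseteq\sann_{R[\bt]}(M\otimes_{K_0}K)=(\sann_{R_0[\bt]}M)\otimes_{K_0}K.
$$
Intersecting with $R=R_0\otimes_{K_0}K$ gives $\ca(R[\bt])\cap R\subseteq\hca(R_0/\Q)R$.
By Remark \ref{basic}(3), this proves one inclusion.

For the other, let $r\in\hca(R_0/\Q)$.
Let $T$ be a transcendence basis of $K$ over $K_0$.
Put $B=\Q(T)[\bt]$ and $A=R_0\otimes_{K_0}K_0(T)[\bt]$.
Then $A$ is a localization of $R_0\otimes_\Q B$, so for $A$-modules $M',N'$ we have
$$
\RHom_A(M',N')\simeq\RHom_{R_0^e}(R_0,\RHom_B(M',N')).
$$
The ring $B$ has global dimension $m$, and $r\cdot\mathrm{id}_{R_0}$ factors through a perfect complex over $R_0^e$.
Hence there is an integer $n$ such that $r$ kills $\Ext_A^{\ge n}(M',N')$ for all $M',N'$.

Let $A'$ be obtained from $A$ by a finite extension of the field $K_0(T)$.
This extension is separable, so $\Ext_{A'}^i(M',N')$ is a direct summand of $\Ext_A^i(M',N')$ for all $A'$-modules $M',N'$.
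Thus $r\in\ca^n(A')$.
Any two finitely generated $R[\bt]$-modules arise by flat base change from such an $A'$.
Therefore $r\in\ca^n(R[\bt])$.
\end{proof}

For Gorenstein rings the answer can be written in terms of differential forms.

\begin{cor}\label{exact}
Let $k$ have characteristic zero.
Let $R$ be an affine Gorenstein geometric $k$-algebra that is defined over a number field.
Then for all sufficiently large $m$ one has
$$
\ca(R[t_1,\dots,t_m])=\nash(R)\,R[t_1,\dots,t_m].
$$
If $R$ is locally a complete intersection, this ideal is generated by $\jac(R)$.
\end{cor}

\begin{proof}
Write $R=R_0\otimes_{K_0}k$ with $K_0$ a number field, and put $R^e=R\otimes_kR$.
The ring $R_0\otimes_{K_0}R_0$ is a direct factor of $R_0\otimes_\Q R_0$.
So $R^e$ is flat over $R_0\otimes_\Q R_0$, and the base change of $R_0$ is $R$.
Hence $\hca(R_0/\Q)\subseteq\hca(R/k)$.
By Theorems \ref{stable} and \ref{gor}(1), it remains to prove that $\hca(R/k)\subseteq\nash(R)$.

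The rings $R$ and $R^e$ are Gorenstein and equidimensional, of dimensions $d$ and $2d$.
Thus $H=\RHom_{R^e}(R,R^e)\simeq L[-d]$ for an invertible $R$-module $L$.
By Remark \ref{basic}(2), the ideal $\hca(R/k)$ lies in the image of
$$
\nu_R\colon L\otimes_R\Tor_d^{R^e}(R,R)=\H^0(H\lot_{R^e}R)\longrightarrow R.
$$
This map kills torsion.

The antisymmetrization map $\bigwedge^d\Omega_R\to\Tor_d^{R^e}(R,R)$ is an isomorphism on the smooth locus.
In characteristic zero it has the left inverse
$$
a_0\otimes\dots\otimes a_d\mapsto\tfrac1{d!}\,a_0\,da_1\wedge\dots\wedge da_d;
$$
see \cite[\S1.3]{Lo}.
Hence $\Tor_d^{R^e}(R,R)$ modulo torsion is $\W_R$.
The image of $\nu_R$ is therefore the sum of the ideals $\nu_R(L\otimes d\xx)$, where $\xx$ runs over the projections.

Fix $\xx$, and let $F$ be the Koszul complex of $R^e$ on the elements $x_i\otimes1-1\otimes x_i$.
It resolves $R\otimes_PR$, because $R$ is flat over $P$.
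The augmentation $F\to R$ sends the generator of $\H_d(R\otimes_{R^e}F)$ to $\pm d\xx$ modulo torsion.
So $\nu_R(L\otimes d\xx)$ is the image of
$$
\H^0(H\otimes_{R^e}F)=\Hom_{R^e}(R,R\otimes_PR)
$$
under multiplication.
This is the Noether different of $R$ over $P$, which lies in $\nash(R)$ by Remark \ref{diff}(2).
\end{proof}

\begin{rem}
(1) The hypothesis on the field of definition in Corollary \ref{exact} cannot be dropped.
Let $f=x^4+y^4+\lambda x^2y^2$ with $\lambda\in\mathbb{C}$ transcendental, and put $R=\mathbb{C}[x,y]/(f)$.
Choose a derivation of $\mathbb{C}$ sending $\lambda$ to $1$.
Applying it to the coefficients of a matrix factorization of $f$ shows that $x^2y^2\in\ca(R[t_1,\dots,t_m])$ for every $m$.
However, $x^2y^2\notin\jac(R)$.
This is why Theorem \ref{stable} involves Hochschild cohomology over $\Q$.\\
(2) The proof of Theorem \ref{stable} gives no explicit bound for $m$.
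We also do not know whether $\ca(R)^2\subseteq\nash(R)$ always holds in Theorem \ref{gor}.
For Cohen--Macaulay rings that are not Gorenstein, Theorem \ref{main} suggests asking whether a power of $(\W_R:_R\omega_R)$, with exponent depending only on the dimension, annihilates cohomology.
\end{rem}

\end{document}
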